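\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\def\ub{\overline{u}} \def\ud{\underline{u}}
\def\Ub{\overline{U}} \def\Ud{\underline{U}}
\def\Wb{\overline{W}} \def\Wd{\underline{W}}
\def\Re{\mathop{\rm Re}\nolimits}
\def\cN{{\cal N}} \def\cE{{\cal E}} \def\cL{{\cal L}}
\def\head#1{\medskip\noindent{\it #1}.\ }
\def\qed{\hfill$\square$\medskip}

\begin{document}

\begin{center}
{\bf SUFFICIENCY OF THE NO-LOG CONDITIONS\\
FOR DISCRETE PAINLEV\'E EQUATIONS}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\noindent{\it Keywords}
\par discrete Painlev\'e test
\par perturbation of the continuous limit
\par McMillan map
\par Borel summation

\bigskip

{\it {\bf Abstract} --
The no-log conditions obtained by perturbing the continuous limit are
studied for real explicit rational discretizations of (P1) of arbitrary
degree. If they all hold, the scheme is a McMillan map with variable
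coefficients. For a scheme affine in $x$, they hold if and only if it is
one of the classical discrete Painlev\'e equations.}

\section{Introduction}

We ask whether the integrability of a discrete equation can be read from its
expansion around the continuous limit alone. The question is considered for
discretizations of the first Painlev\'e equation (P1),
\begin{equation}
u''=6u^2+x ,
\end{equation}
with the notation $\ub=u(x+h)$, $\ud=u(x-h)$.

Conte and Musette \cite{CM96} expand $u=\sum h^n u^{(n)}$ and require that no
$u^{(n)}$ contain a logarithm at the movable poles of $u^{(0)}$. In the family
\begin{equation}
-(\ub-2u+\ud)/h^2+3\lambda_1(\ub+\ud)u+6\lambda_2u^2+6\lambda_3\ub\,\ud+x=0,
\quad \textstyle\sum\lambda_k=1,
\label{family}
\end{equation}
this leaves the three values $\lambda=(2/3,1/3,0)$, $(1,0,0)$, $(1/2,1/4,1/4)$,
for which they checked the conditions up to $n=22$. Singularity confinement
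\cite{GRP} selects the same values. This agreement was left unexplained, and
the nondominant terms which may be added to (\ref{family}) were only listed
tentatively \cite{CM98}.

The no-log conditions were designed to be necessary. We know of no result
asserting their sufficiency in a class of unbounded degree, and there are two
reasons to doubt it. First, the nonintegrability of a scheme appears through
terms exponentially small in $h$ \cite{FS,GS}, which a power series does not
display. Second, the other local test, confinement, is passed by some chaotic
maps \cite{HV} unless it is strengthened \cite{MWRG}. The known
classifications of the equations $\Ub+\Ud=f$ start from a global assumption:
a first integral for Suris \cite{Suris}, a meromorphic solution of finite
order for Halburd and Korhonen \cite{HK}.

We prove that for these equations the no-log conditions can replace the global
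assumption. They imply that the Birkhoff coefficients of the fixed point are
the derivatives of certain formal series. We sum these series and show that the
sums are single valued around the resonances. The Birkhoff coefficients then
have no residues, which forces a curve of periodic points at each resonance.

Section \ref{sec2} defines the schemes and states the two theorems. The formal
identity is derived in section \ref{sec3}, and its series are summed in section
\ref{sec4}. The theorems are proved in sections \ref{sec5} and \ref{sec6}.

\section{Explicit schemes, their depth, statement of the results}
\label{sec2}

Let $f(U,z)$ be analytic near the origin, with real Taylor coefficients, and
\begin{equation}
f=2U+6U^2+z+O(U^3,Uz,z^2).
\label{fold}
\end{equation}

\head{Definition}
The {\it explicit scheme} defined by $f$ is
\begin{equation}
\Ub+\Ud=f(U,z),\qquad U=h^2u,\quad z=h^4x .
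\label{scheme}
\end{equation}

It reads $(\ub-2u+\ud)/h^2=6u^2+x+O(h^2)$. Any real equation
$U_{n+1}+U_{n-1}=f(U_n,z_n)$, with $z_n$ in arithmetic progression of small
step, takes this form near a point where two fixed points merge
nondegenerately, after affine changes of $U$ and $z$. The equations
(\ref{family}) with $\lambda_3=0$ are examples.

Near a pole, $u^{(0)}=\chi^{-2}+\dots+c\chi^4+\dots$, where $\chi=x-x_0$ and
$x_0,c$ are arbitrary. The $u^{(n)}$, $n\ge1$, obey linear equations with Fuchs
indices $-1$ and $6$.

\head{Definition \cite{CM96}}
The scheme has {\it infinite depth} if, for all $x_0$ and $c$, every $u^{(n)}$
is a Laurent series in $\chi$.

\head{Theorem 1}
{\it Let $f$ be rational in $U$, of any degree. If (\ref{scheme}) has infinite
depth, then
\begin{equation}
f=\frac{\beta_2U^2+\beta_1U+\beta_0}{1-\beta_2U+\alpha U^2}
\label{mcm}
\end{equation}
with $\alpha,\beta_j$ analytic functions of $z$. For each fixed $z$ the scheme
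is thus a McMillan map \cite{McM}, with the first integral}
\[
\alpha U^2\Ub^2-\beta_2U\Ub(U+\Ub)+U^2+\Ub^2-\beta_1U\Ub-\beta_0(U+\Ub).
\]

\head{Theorem 2}
{\it Let $f=f_0(U)+zf_1(U)$, with $f_0,f_1$ rational of any degree. Then
(\ref{scheme}) has infinite depth if and only if it is one of
\begin{align}
&-(\ub-2u+\ud)/h^2+2(\ub+u+\ud)u+x-\alpha h^2u\,[(\ub+\ud)u+x]=0,
\label{A}\\
&-(\ub-2u+\ud)/h^2+3(\ub+\ud)u+x=0,
\label{B}
\end{align}
where $\alpha$ is a real constant.}

\head{Remarks}
\begin{enumerate}
\item
These are the classical d--(P2) and the three classical d--(P1) of the list in
\cite{HK}. For $\alpha\ne0,1$, put $\mu^2=1-\alpha$ and $W=(1-\alpha U)/\mu$.
Then (\ref{A}) becomes
\[
\Wb+\Wd=\frac{\mu^{-2}(\alpha^2z-2\alpha-4)W+4\mu^{-3}}{1-W^2}.
\]
For $\alpha=0$ it is (\ref{family}) with $\lambda=(2/3,1/3,0)$. For $\alpha=1$
and $W=1-U$ it is $\Wb+\Wd=(6-z)/W-4/W^2$. With $W=1-3U$, (\ref{B}) is
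$\Wb+\Wd=4-(2+3z)/W$.

\item
The no-log conditions are polynomials in the Taylor coefficients of $f$. By the
Hilbert basis theorem, finitely many of them suffice in Theorem 2 once the
degree is bounded. No number of them works for all degrees: truncating the
Taylor series of the $f$ of (\ref{B}) gives schemes of arbitrarily large finite
depth.
\end{enumerate}

\section{The no-log conditions as an identity between periods}
\label{sec3}

\subsection{The two actions}

Replace $z=h^4x$ by $z=h^4g$, with $g=b+\epsilon\chi$. The scheme is invariant
under the scaling in which $\chi,h,u,g,\epsilon,c$ have the weights
$-1,-1,2,4,5,6$. The no-log conditions are weighted homogeneous polynomials in
$(b,c,\epsilon)$. Infinite depth means that they vanish for $\epsilon=1$, hence
for every $\epsilon$.

With $p=(\ub-\ud)/(2h)$, the scheme is a symplectic map close to the identity.
Such a map is, to all orders in $h$, the flow during the time $h$ of a formal
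Hamiltonian \cite[ch.~IX]{HLW}. Here this Hamiltonian is
$H+\epsilon H_1+\dots$, with $g'=\epsilon$ and
\[
H=p^2/2-2u^3-gu+O(h^2).
\]
At each order in $h$ it is a polynomial, and $H$ is even in $p$. All statements
of this section hold order by order in $h$.

The curve $H=E$ is a torus with one puncture. For a basis $\gamma_1,\gamma_2$ of
cycles, let
\[
A_j(E,g)=\oint_{\gamma_j}p\,du,\qquad
\omega_j=\partial_EA_j=\oint_{\gamma_j}dx .
\]

\head{Lemma 1}
{\it If the depth is infinite, then
$\omega_1\partial_gA_2-\omega_2\partial_gA_1=\pm2\pi i$.}

\head{Proof}
Take a surface transverse to the flow, with coordinates $(E,g)$, $E=H$.
Following the solutions along $\gamma_j$ defines a return map $P_j$ of this
surface. Along a solution,
\[
g'=\epsilon,\qquad
H'=\epsilon\,\partial_gH+\epsilon\{H,H_1\}+O(\epsilon^2),
\]
and $\{H,H_1\}$ is a derivative along the unperturbed flow. Since
$\oint\partial_gH\,dx=-\partial_gA_j$, we obtain
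\[
P_j={\rm id}+\epsilon Y_j+O(\epsilon^2),\qquad
Y_j=\partial_EA_j\,\partial_g-\partial_gA_j\,\partial_E .
\]
The commutator of $\gamma_1$ and $\gamma_2$ is a loop around the puncture, that
is, around a pole of $u^{(0)}$. The Laurent solutions depend on $(x_0,c,b)$ and
represent the general solution near this pole. The return map along the loop is
therefore the identity.

The terms in $\epsilon^2$ give $[Y_1,Y_2]=0$. Hence the Poisson bracket of $A_1$
and $A_2$, which is the expression in the lemma, does not depend on $(E,g)$. Its
coefficient of $h^n$ has weight $n$, so it vanishes for $n>0$. For $n=0$ we have
$u=\wp$, and the value $\pm2\pi i$ is the Legendre relation. \qed

Noncommuting monodromies as an obstruction to integrability go back to Ziglin
\cite{Ziglin}.

\subsection{Expansion near the separatrix}

Freeze $z$, and let $\Phi_z$ be the map $(\Ud,U)\mapsto(U,\Ub)$. By homogeneity
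we may set $h=1$, $g=z$, $x=n$. We parametrize $z$ and the fixed point $U_*$ by
the multipliers $e^{\pm\theta}$:
\begin{equation}
f(U_*,z)=2U_*,\qquad f_U(U_*,z)=2\cosh\theta .
\label{fixed}
\end{equation}
Then $U_*=\theta^2/12+\dots$ and $z=-\theta^4/24+\dots$ are analytic in
$\theta^2$. Expansions in $h$ become expansions in $\theta$.

Near $U_*$, the Birkhoff normal form gives the formal solutions
\begin{equation}
U=\phi(\xi e^{-\rho n},\eta e^{\rho n}),\qquad
\rho=\theta+\sum_{k\ge1}\rho_k(\theta)I^k .
\label{birk}
\end{equation}
Here $\phi(\xi,\eta)=U_*+\xi+\eta+\dots$ is symmetric, and has no other monomial
$\xi^a\eta^b$ with $|a-b|=1$. The action $I=(2\pi i)^{-1}\oint p\,dU$ is a power
series in $\xi\eta$ beginning with $\pm2\xi\eta\sinh\theta$. The only divisors
met in the computation are $\sinh\theta$ and $\cosh j\theta-\cosh\theta$. All
the coefficients are therefore meromorphic in a fixed disc around $\theta=0$.
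Their Laurent series at $0$ give the normal form of $H$ at its saddle.

Next put $U=U_*+\theta^2w(s)$, $s=\theta n$. The frozen equation becomes
\begin{equation}
w(s+\theta)+w(s-\theta)-2\cosh\theta\,w(s)=\theta^2\cN(w),
\label{eqw}
\end{equation}
where $\cN(w)/w^2$ is an analytic function of $(\theta^2w,\theta)$, equal to $6$
at the origin. The limit $w''-w=6w^2$ has the solution
\[
w_*=-\tfrac14\cosh^{-2}(s/2).
\]

Consider the even solutions $\hat w=\sum_{k\ge0}q^k\hat w_k(s,\theta)$ of
(\ref{eqw}), formal in $q$ and $\theta$, which reduce to $w_*$ at $q=\theta=0$.
As $s\to+\infty$, each coefficient has an expansion in the monomials
$s^ae^{js}$, $j\in\mathbb Z$. The linearized equation $y''=(1+12w_*)y$ has one
even solution up to a factor, and this solution grows like $e^s$. There is thus
exactly one $\hat w$ in which the coefficient of the monomial $e^{s}$ is $q$.
Denote the coefficient of the monomial $e^{-s}$ in it by
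\[
\hat X=\sum_{k\ge0}\hat X_k(\theta)q^k,\qquad
\hat X_k\in\mathbb C[[\theta]],\quad \hat X_0(0)=-1 .
\]
For large $s$, the solution $\hat w$ is (\ref{birk}) with $\xi=\theta^2\hat X$
and $\eta=\theta^2q$. We may therefore use $I$ instead of $q$, and expand
\[
\log(I\hat X/q)=\sum_{k\ge0}\Lambda_k(\theta)I^k .
\]
For $k\ge1$, $\Lambda_k$ is a polynomial in
$1/\hat X_0,\hat X_1,\dots,\hat X_k$, whose coefficients are meromorphic in the
fixed disc.

\head{Lemma 2}
{\it If the depth is infinite, then, as formal Laurent series in $\theta$,
\begin{equation}
d\Lambda_k=\pm(k+1)\rho_{k+1}\,dz,\qquad k\ge1 .
\label{exact}
\end{equation}
Moreover, with $V=\int\partial_zf\,dU$, the separatrix
$U=U_*+\theta^2\hat w_0$ satisfies}
\begin{equation}
\int_{-\infty}^{\infty}[V(U)-V(U_*)]\,dn=-\theta .
\label{sep}
\end{equation}

\head{Proof}
Let $\gamma_1$ be the cycle which shrinks to the saddle, so that $A_1=2\pi iI$
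and $\omega_1=2\pi i/\rho$. In the variables $(I,z)$, Lemma 1 reads
$\partial_zA_2=\pm\rho$, and we also have $\partial_IA_2=\rho\omega_2$. Hence
\[
\partial_z(\rho\omega_2)=\pm\partial_I\rho .
\]
The solution $\hat w$ is symmetric about $n=0$, and also about the time at which
the two arguments of $\phi$ are equal. Its period $\omega_2$ thus satisfies
$\rho\omega_2=\log(\xi/\eta)=\log(\hat X/q)$. This proves (\ref{exact}).

Differentiating the map with respect to $z$ shows that the integral of
$-\partial_zH$ over one step is $[V(U)+V(\Ub)]/2$, up to a function of $z$. In
Lemma 1 we may thus replace $\partial_zA_j$ by $\oint_{\gamma_j}V(U)\,dn$. As
$I\to0$, the mean of $V$ on $\gamma_1$ is $V(U_*)+O(I)$, while
$\omega_2=O(\log I)$. The limit is (\ref{sep}), the sign being fixed by
$\int w_*\,ds=-1$. \qed

\section{Summation of the formal series}
\label{sec4}

Call {\it Gevrey} a function which is holomorphic in a small sector at
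$\theta=0$ and satisfies $|\partial_\theta^nX|\le C^{n+1}n!^2$ there. Such
functions form a differential algebra. It contains the convergent series, and
it contains $1/X$ if $X(0)\ne0$. By Watson's lemma, on a sector of opening
greater than $\pi$ a Gevrey function is determined by its Taylor series at $0$
\cite{Balser}.

The next result holds for every $f$, whatever the depth. Its essential point is
that the radius $r$ does not depend on $k$.

\head{Lemma 3}
{\it There is an $r>0$ such that each $\hat X_k$ is the Taylor series of a
function $X_k$ which is Gevrey in $|\arg\theta-\pi/2|<8\pi/15$, and extends
meromorphically to $|\arg\theta-\pi/2|<\pi/3$, $0<|\theta|<r$.}

\medskip

We solve (\ref{eqw}) along a line transverse to the step. On such a line it is a
convolution equation, which can be treated by perturbing $w_*$, as is done for
solitary waves on lattices \cite{FP}. Fix $|\psi|\le\pi/5$, and let
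\[
L=e^{i\psi}\mathbb R,\qquad L_+=e^{i\psi}\mathbb R_+,\qquad
\Sigma=\{0<|\theta|<r,\ |\arg\theta-\pi/2-\psi|<\pi/3\}.
\]
Put $\nu=2\pi i/\theta$. For small $r$ we have $\Re(e^{i\psi}\nu)>2$ in
$\Sigma$.

\subsection{The separatrix}

Equation (\ref{eqw}) is formally equivalent to
\begin{equation}
w''-w=T\cN(w),\qquad T=\tau(\partial_s),\qquad
\tau(\zeta)=\frac{\theta^2(\zeta^2-1)}{2\cosh\theta\zeta-2\cosh\theta}.
\label{eqT}
\end{equation}
The poles of $\tau$ are $\pm1+m\nu$, $m\in\mathbb Z\setminus\{0\}$, and are
simple. We define
\begin{equation}
Tg(s)=\int\check\tau(y,\theta)\,g(s+i\theta y)\,dy,\qquad
\check\tau=\frac1{2\pi}\int_{\mathbb R}\tau(v/\theta)e^{-ivy}dv ,
\label{kernel}
\end{equation}
where $y$ runs along the line $i\theta y\in L$. The second integral converges
for $|{\rm Im}\,y|<1$. For $\Re y\ne0$ it is given by the sum of the residues at
$v=\pm\theta+2\pi im$. Thus $\check\tau$ is holomorphic and $O(e^{-2|y|})$ for
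$|\arg(\pm y)|\le\pi/3$, $|\theta|\le1/2$. Also
$\int\check\tau\,dy=1+O(\theta^2)$.

For $g$ smooth in $s\in L$ and holomorphic in $\theta\in\Sigma$, let
\[
\|g\|_M=\sum_{a,n\ge0}\frac{\sigma^{a+2n}}{(a+n)!\,n!}\,
\sup_{L\times\Sigma}e^{M|s|}\,|\partial_s^a\partial_\theta^ng| .
\]
The Leibniz rule gives $\|g_1g_2\|_{M_1+M_2}\le\|g_1\|_{M_1}\|g_2\|_{M_2}$.
Moreover
\[
\partial_s^a\partial_\theta^nTg=\sum_{l+l'+n'=n}\frac{n!}{l!\,l'!\,n'!}
\int\partial_\theta^{l'}\check\tau\cdot(iy)^l\,
(\partial_s^{a+l}\partial_\theta^{n'}g)(s+i\theta y)\,dy .
\]
If $|M|r\le1$, the integral of
$|\partial_\theta^{l'}\check\tau|\,|y|^le^{|M\theta y|}$ is at most
$C^{l+l'+1}l!\,l'!$. The terms with given $(l,l')$ therefore contribute at most
$C(C\sigma)^{l+l'}\|g\|_M$ to $\|Tg\|_M$. So $T$ is bounded for small $\sigma$,
and the terms with $l+l'\ge1$ contribute $O(\sigma)$.

Let $\cal B$ be the space of even functions with $\|g\|_{1/2}<\infty$, and let
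$G=(\partial_s^2-1)^{-1}$ be the convolution with the decaying Green function on
$L$. Both $G$ and $\partial_sG$ are bounded for the weighted sup norm. Since $T$
averages over distances $O(r)$, the operator $G(T-1)$ has norm $O(r+\sigma)$ on
$\cal B$. The map $w\mapsto w-GT\cN(w)$ is thus $C^1$-close to
$w\mapsto w-6Gw^2$ on bounded sets of $\cal B$.

The latter map vanishes at $w_*$, with derivative $1-12Gw_*$. For the weighted
sup norm this is a compact perturbation of the identity. Its kernel is spanned
by the odd function $w_*'$, so it is invertible on even functions. If
$y-12Gw_*y=g$, this inverse bounds the terms $a=0$ of $\|y\|_{1/2}$ by
$C\|g\|_{1/2}$. The terms $a\ge1$ are bounded by
$\|g\|_{1/2}+C\sigma\|y\|_{1/2}$, because $\partial_sG$ is bounded. The inverse
is therefore bounded on $\cal B$, uniformly for small $\sigma$ and $r$.

The contraction principle now gives a solution $w_0\in\cal B$ of (\ref{eqT})
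close to $w_*$. It also gives an inverse of
\[
\cL=\partial_s^2-1-T\cN'(w_0),
\]
both on $\cal B$ and, for each $\theta\in\Sigma$, on the even continuous
functions $O(e^{-|s|/2})$. We fix $r$ from now on. The same statements hold with
any smaller $\sigma$ and radius.

\subsection{The higher orders}

The functions $w_k$, $k\ge1$, grow at infinity, and (\ref{kernel}) diverges for
large $k$. We handle this through their asymptotic expansions.

\head{Definition}
An even function $g(s,\theta)$ belongs to $\cE_M$ if, for $s\in L_+$ and for
$\theta$ near any point $\theta_*$ of $\Sigma\cup\{0\}$, it is a finite sum plus
a remainder,
\[
g=\sum c_{ajm}(\theta)\,s^ae^{(j-m\nu)s}+R,\qquad
j\in\mathbb Z,\quad a,m\ge0,
\]
with the following properties.
\begin{itemize}
\item If $\theta_*\ne0$, the $c_{ajm}$ are meromorphic, and $R$ is meromorphic
in $\theta$ with values in the continuous functions $O(e^{-M|s|})$.
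\item If $\theta_*=0$, then $g$ is smooth on $L$, only $m=0$ occurs, the
$c_{aj0}$ are Gevrey, and $\|R\|_M$, taken on $L_+$, is finite for some $\sigma$
and some smaller radius.
\end{itemize}
The function has {\it order} $\le l$ if $j-2m\le l$ in all the terms. The
functions of finite order which belong to every $\cE_M$ form an algebra $\cE$.

\medskip

We need two facts, valid for $g\in\cE_M$ and $0<M'<M$.

(a) The even solution of $y''-y=g$, $y(0)=0$, is in $\cE_{M'}$. Its exponents
are those of $g$ and $\pm1$. This follows by variation of constants.

(b) $Tg\in\cE_{M'}$. Its exponents are those of $g$ and $\pm1-m\nu$, $m\ge1$.

Near $\theta=0$ the integral (\ref{kernel}) converges. It acts on the finite sum
by $\tau(\partial_s)$, and the bound of the previous subsection applies to the
remainder, which grows at most exponentially on $L\setminus L_+$. This proves
(b) near $0$.

Near $\theta_*\ne0$, we continue (\ref{kernel}) by $Tg(s)=\Gamma(s)+\Gamma(-s)$,
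where
\[
\Gamma(s)=\frac1{2\pi i}\int\tau(\zeta)\tilde g(\zeta)e^{\zeta s}d\zeta,\qquad
\tilde g(\zeta)=\int_{L_+}g\,e^{-\zeta s}ds .
\]
The transform $\tilde g$ extends meromorphically to $\Re(e^{i\psi}\zeta)>-M$,
with poles at the exponents of $g$. The contour goes to infinity parallel to
$ie^{-i\psi}\mathbb R$, a direction in which $\tau$ decays exponentially. It
leaves the poles $\pm1+m\nu$, $m\ge1$, on its right, and all the other poles on
its left.

This contour can be replaced by a straight line far to the right, plus finitely
many residues. Hence $\Gamma$ is meromorphic in $\theta$, and the formula agrees
with (\ref{kernel}) when the latter converges. Moving the contour to the left in
$\Gamma(s)$ and to the right in $\Gamma(-s)$ gives the expansion of $Tg$ as a
sum of residues, each meromorphic in $\theta$. This proves (b).

Now $w_0\in\cE_{1/2}$, with an empty sum. If $w_0\in\cE_M$ has order $\le-1$,
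then $\cN(w_0)\in\cE_{M+1/2}$. By (\ref{eqT}), (a) and (b), $w_0\in\cE_{M+1/4}$,
again of order $\le-1$, the exponent $+1$ being excluded because $w_0$ decays.
Therefore $w_0\in\cE$, and so are the $\cN^{(l)}(w_0)$. The same induction shows
that $\cL^{-1}$ preserves the functions of $\cE$ of order $\le-1$.

For any $g\in\cE$, let $G_1g$ be the even solution of $y''-y=g$ whose
coefficient $c_{0,1,0}$ vanishes. Put $S=T\cN'(w_0)G_1$, so that $\cL G_1=1-S$.
If $g$ has order $\le l$, with $l\ge0$, then $Sg$ has order $\le l-1$. Hence
\begin{equation}
y=G_1(g+Sg+\dots+S^lg)+\cL^{-1}S^{l+1}g
\label{inverse}
\end{equation}
is a solution of $\cL y=g$ in $\cE$, of order $\le l$, with $c_{0,1,0}=0$.

Insert $w=\sum q^kw_k$ in (\ref{eqT}). We take $w_1=2\cosh s+y$, where $y$ is
given by (\ref{inverse}) with $g=2T(\cN'(w_0)\cosh s)$. For $k\ge2$ the equation
is $\cL w_k=TR_k$, where $R_k\in\cE$ is a polynomial in $w_1,\dots,w_{k-1}$ of
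order $\le k$. We solve it by (\ref{inverse}).

Let $X_k$ be the coefficient $c_{0,-1,0}$ of $w_k$. The exponents $j-m\nu$ are
distinct when $\nu$ is not rational, so the local coefficients fit together.
Thus $X_k$ is meromorphic in $\Sigma$ and Gevrey near $0$. The Taylor series of
$w$ at $\theta=0$ is an even formal solution with the normalization of $\hat w$.
It is therefore $\hat w$, and the Taylor series of $X_k$ is $\hat X_k$.

It remains to compare different lines. Write $s=as'$, with $s'$ real and $a$
near $e^{i\psi}$. For fixed small $\theta$, each step of the construction is
holomorphic in $a$. Multiplying $a$ by a positive number changes neither the
line nor $X_k$, so $X_k$ is locally constant in $a$. The functions obtained for
$|\psi|\le\pi/5$ thus continue one another. They cover
$|\arg\theta-\pi/2|<\pi/3+\pi/5$, and Lemma 3 is proved. \qed

\section{Resonances, proof of Theorem 1}
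\label{sec5}

Assume that the depth is infinite, and replace $\hat X_k$ by $X_k$ in
$\Lambda_k$. After multiplication by a power of $\theta$, the two sides of
(\ref{exact}) are Gevrey in a sector of opening $16\pi/15$, with the same Taylor
series. They are therefore equal, and they remain equal in the sector of radius
$r$ of Lemma 3. There $\Lambda_k$ is meromorphic.

Let $N\ge5$ be large enough for $\theta_N=2\pi i/N$ to lie in this sector, and
put $z_N=z(\theta_N)$. The differential of a meromorphic function has no
residue, so
\begin{equation}
\mathop{\rm Res}_{z=z_N}\rho_k\,dz=0\qquad\hbox{for all }k\ge2 .
\label{res}
\end{equation}

\head{Lemma 4}
{\it For large $N$, the map $\Phi_{z_N}$ has an invariant analytic curve through
its fixed point, tangent to an eigenvector and consisting of $N$-periodic
points.}

\head{Proof}
For real $\delta=z-z_N$ the fixed point is elliptic. A real formal canonical
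change of variables, depending on $\delta$, brings $\Phi_z$ to
${\cal R}\circ\exp K$ \cite[Theorem 1.4]{GG}. Here $\cal R$ is the rotation by
$\pm2\pi/N$, and $\exp K$ is the time-one flow of a real $\cal R$-invariant
formal Hamiltonian $K$. In canonical polar coordinates $(J,\varphi)$,
\[
K=K_0(J,\delta)+P,\qquad K_0=a\delta J+\tfrac12a'J^2+\dots,\qquad a\ne0,
\]
where $P$ has zero mean in $\varphi$.

Give $J$ and $\delta$ the degree one, so that a Poisson bracket lowers the
degree by one. The lowest part $P_d$ of $P$ has degree $d\ge N/2>2$. Divide it,
as a polynomial in $\delta$, by $\Omega=a\delta+a'J$:
\[
P_d=\Omega P'+P'',\qquad P''\hbox{ independent of }\delta .
\]
The canonical transformation generated by $\pm\int P'd\varphi$ removes
$\Omega P'$, and otherwise changes only terms of degree greater than $d$.
Repeating this, either we remove all of $P$, or we reach a stage at which
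$P_d\ne0$ is independent of $\delta$.

In the second case, we compute the Birkhoff normal form $\tilde K(J,\delta)$,
whose coefficients are Laurent series in $\delta$. Second order perturbation
theory gives
\[
\tilde K=K_0-\frac12\,\partial_J\frac{\langle P_d^2\rangle}{\Omega}
+(\hbox{terms of degree}>2d-2),
\]
where $1/\Omega$ is expanded in powers of $J/\delta$. Since $P_d$ is real, its
mean square is $\langle P_d^2\rangle=CJ^{2d}$ with $C>0$. The coefficient of
$\delta^{-1}$ in $\tilde K$ therefore begins with $-(Cd/a)J^{2d-1}$. But
$\rho_k$ is a nonzero constant times the coefficient of $J^{k+1}$ in $\tilde K$.
This contradicts (\ref{res}) for $k=2d-2$.

So $P$ can be removed. At $\delta=0$, the map $\Phi^N=\exp NK_0$ fixes pointwise
the two formal curves $J=0$, each of which is invariant under $\Phi$. For large
$N$ we have $a'\ne0$, because the limit equation $w''=w+6w^2$ has
$\rho=1-60\xi\eta+\dots$. Hence $\Phi^N$ is not the identity. Its fixed points
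then form an analytic curve, and the two formal curves are branches of it. \qed

Now let $f$ be rational in $U$, and take $z=z_N$. The fixed points of $\Phi^N$
form an algebraic set, so the branch of Lemma 4 lies on an irreducible invariant
algebraic curve. On its normalization, $\Phi$ is an automorphism, and
$\Ud,U,\Ub$ are nonconstant meromorphic functions of the same degree. We count
their poles, as is done for meromorphic solutions in \cite{AHH,HK}.

The equation $\Ub+\Ud=f(U)$ gives $\deg f\le2$. If $\deg f=2$, then $\Ub$ and
$\Ud$ have no common pole. Along an orbit, both neighbors of a value
$U_n=\infty$ are then poles of $f$, and a pole of $f$ has exactly one infinite
neighbor. There are three cases.

\begin{enumerate}
\item
$\deg f=2$, with finite poles $a_1,a_2$, possibly equal. The two neighbors of an
infinite value lie in $\{a_1,a_2\}$ and add up to $f(\infty)$. Each $a_j$ occurs
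as such a neighbor. Hence $f(\infty)=a_1+a_2$.

\item
$\deg f=2$ and $f(\infty)=\infty$. An infinite value has one infinite neighbor,
and the other one is a finite pole of $f$. After a translation of $U$, we have
$f=kU+b_1+b_2/U$, with the pattern $0,\infty,\infty,0$. The two infinite values
satisfy $U_1=kU_0+b_1+o(1)$ and $U_0=kU_1+b_1+o(1)$. So either $k=-1$, or $k=1$
and $b_1=0$. The latter gives $f_U=0$ at the fixed points, whereas
$f_U=2\cos(2\pi/N)$. Hence $k=-1$.

\item
$\deg f=1$. Since $f$ is not affine, it has a finite pole $a_1$. Multiplying its
numerator and denominator by $U-a_2$, with $a_2=f(\infty)-a_1$, gives it the
form of case 1.
\end{enumerate}

In each case there is a nontrivial relation
\[
(\alpha U^2-\beta_2U+\beta)f=\beta_2U^2+\beta_1U+\beta_0 .
\]
Write $f=\sum e_j(z)U^j$. The coefficients of $U^2$ and $U^3$ give
\[
\alpha e_0-\beta_2(e_1+1)+\beta e_2=0,\qquad
\alpha e_1-\beta_2e_2+\beta e_3=0 .
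\]
The determinant of this system in $(\alpha,\beta_2)$ is $6$ at $z=0$. We may
thus take $\beta=1$, and the system defines analytic functions $\alpha(z)$ and
$\beta_2(z)$, with $\beta_2(0)=2$. The remaining equations
$\alpha e_{j-2}-\beta_2e_{j-1}+e_j=0$, $j\ge4$, hold on the sequence $z_N\to0$,
hence identically. This is (\ref{mcm}). \qed

\section{Schemes affine in $x$, proof of Theorem 2}
\label{sec6}

\subsection{Necessity}

For generic $z$, the poles of $f_0+zf_1$ do not depend on $z$. By Theorem 1 and
(\ref{fold}), according as the degree is two or one,
\[
f=\frac{2U+2U^2+z(1+\kappa U)}{1-2U+\alpha U^2}
\qquad\hbox{or}\qquad
f=\frac{2U+z(1+\kappa U)}{1-3U},
\]
with constants $\alpha,\kappa$. Equation (\ref{A}) is the first form with
$\kappa=-\alpha$, and (\ref{B}) is the second one with $\kappa=0$. We obtain
these values from (\ref{sep}).

In degree two, the denominator is $\prod_\pm(1-(1\pm\mu)U)$, with
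$\mu^2=1-\alpha$. Substitution shows that the separatrix is
\[
U=U_*-\frac{k}{\cosh s+\cosh B},\qquad
\frac{1-(1\pm\mu)U}{1-(1\pm\mu)U_*}
=\frac{\cosh s+\cosh(B\pm\theta)}{\cosh s+\cosh B}.
\]
The second pair of equations fixes $k$ and $B$, and in particular
\begin{equation}
\tanh B=\frac{\mu}{1-\alpha U_*}\tanh\frac\theta2 .
\label{tanhB}
\end{equation}
In degree one the same formula for $U$ holds, with the upper sign only, $\mu=2$
and $B=\theta$. The integrals needed are
\[
\int_{\mathbb R}\log\frac{\cosh s+\cosh B'}{\cosh s+\cosh B}\,ds=B'^2-B^2,
\qquad
\int_{\mathbb R}\frac{ds}{\cosh s+\cosh B}=\frac{2B}{\sinh B}.
\]

Suppose first that the degree is one ($B=\theta$), or that $\alpha=0$
($B=\theta/2$). Then $V$ is a multiple of a logarithm plus a nonzero multiple of
$\kappa U$. In (\ref{sep}), the logarithm contributes a constant times $\theta$.
The term $U$ contributes $-2kB/(\theta\sinh B)$, which is a nonzero algebraic
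function of $e^\theta$. Hence $\kappa=0$.

Suppose next that the degree is two and $\alpha\ne0$. Then $V$ is a combination
of the $\log(1-(1\pm\mu)U)$, which contribute $\theta\pm2B$. The left-hand side
of (\ref{sep}) is
\[
-\theta-\frac{\alpha+\kappa}{\alpha}\Bigl(\frac{2B}{\mu}-\theta\Bigr),
\]
the case $\mu=0$ being obtained by continuity. If $\kappa\ne-\alpha$, then
$2B/\mu=\theta$.

We show that this is impossible. Regard $t=\tanh^2(\theta/2)$ as a function of
$U_*$, which we write $U$. Differentiating (\ref{tanhB}), divided by $\mu$,
gives
\begin{equation}
2t(1-t)=\bigl[(1-U)t-U+\alpha U^2\bigr]\,dt/dU ,
\label{ric}
\end{equation}
while (\ref{fixed}) gives
\begin{equation}
t=\frac{6U+3(\kappa-\alpha)U^2-2\alpha\kappa U^3}
{2+2(1+\kappa)U-(\alpha+\kappa)U^2}=3U+t_2U^2+t_3U^3+\dots
\label{trat}
\end{equation}
From (\ref{ric}),
\[
t_2=-\tfrac35(\alpha+3),\qquad t_3=\tfrac3{175}(\alpha+3)(4\alpha-3).
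\]
From (\ref{trat}), $t_2=-3-\frac32(\alpha+\kappa)$. So $5\kappa=-3\alpha-4$, and
(\ref{trat}) then gives $t_3=\frac1{25}(\alpha+3)(6\alpha-7)$. Therefore
$(\alpha,\kappa)$ is $(-3,1)$ or $(4/3,-8/5)$.

For the first pair, $f$ has degree one. For the second pair, (\ref{trat}) has
two nonreal poles, whereas comparing pole orders in (\ref{ric}) shows that $t$
can have no finite pole except $U=1$. Hence $\kappa=-\alpha$.

\subsection{Sufficiency}

With $n=\chi/h$, write the scheme as
\[
U(n+1)+U(n-1)=f(U(n),b+\epsilon n),
\]
and expand $U$ in powers of $b$, $\epsilon$ and $c$. The leading term is
$U_0=1/(n^2-\mu^2/4)$, with $\mu=2$ for (\ref{B}). Each further coefficient
obeys a linear equation
\begin{equation}
y(n+1)+y(n-1)-f_U(U_0,0)\,y(n)=R(n),
\label{lin}
\end{equation}
where $R$ is built from the previous coefficients. By homogeneity, the series of
the test are the expansions of these coefficients at $n=\infty$, and the two
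Fuchs indices correspond to the homogeneous solutions $n^{-3}+\dots$ and
$n^4+\dots$. It is thus enough to solve all the equations (\ref{lin}) by
rational functions. The no-log conditions are polynomial in $\alpha$, so we may
take $\alpha$ generic.

Both equations confine their singularities \cite{GRP}. Precisely, if $U(n-1)$ is
finite and $U(n)$ is near a pole of $f$, then $U(n+l)$ and $U(n+l+1)$ are
holomorphic functions of $U(n-1),U(n),b,\epsilon$. Here $l=2$ for (\ref{A}) and
$l=4$ for (\ref{B}). Consider a solution, to some finite order in the
parameters, whose coefficients are meromorphic in $n$. If they have no poles for
$\Re n\ll0$, then iteration to the right shows that they have none for
$\Re n\gg0$.

Now an equation $Y(n+1)-Y(n)=r(n)$, with $r$ rational, has a solution without
poles for $\Re n\ll0$. It is the sum of a rational function and of a combination
of the digamma function and its derivatives, at arguments $a-n$. It is rational
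if it also has no poles for $\Re n\gg0$ (compare \cite{AHH}).

The homogeneous equation (\ref{lin}) has the rational solution $y_1=U_0'$. A
second solution is $y_1Y$, where $Y(n+1)-Y(n)=1/(y_1(n)y_1(n+1))$. It is a first
order deformation of $U_0$, so it is rational by the last two paragraphs. If $R$
is rational, variation of constants reduces (\ref{lin}) to two equations of the
same kind, and the same argument gives a rational solution. Theorem 2 follows by
induction. \qed

\subsection{Discussion}

In the class of Theorem 2, a scheme which passes the perturbative test is a
discrete Painlev\'e equation, and so confines its singularities. Conversely, the
last subsection derives the no-log conditions from the confinement of
(\ref{A}) and (\ref{B}). This accounts for the agreement observed in
\cite{CM96} for $\lambda_3=0$.

The third value $(1/2,1/4,1/4)$ is not an explicit scheme. It is obtained from
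(\ref{B}) by a transformation polynomial in shifts of the field \cite{CM96},
which creates no logarithm. All three equations found there thus have infinite
depth.

The dependence on $x$ is essential. For $\epsilon=0$ the return maps of Lemma 1
are the identity, and the time $\oint dx$ along a commutator is zero. Every
explicit scheme for the Weierstrass equation therefore passes the test to all
orders, including the chaotic H\'enon map.

The reality of $f$ is used only for the inequality $\langle P_d^2\rangle>0$ of
Lemma 4. We do not know whether it can be dropped. Rationality is not used
before the end of that lemma, which holds for every real analytic $f$.

\section{Conclusion}

For real explicit discretizations of (P1) which are rational in $u$ and affine
in $x$, the perturbation of the continuous limit decides integrability, whatever
the degree. The only nondominant term which survives is the one multiplied by
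$\alpha$ in (\ref{A}).

For a general dependence on $z$, the test forces the McMillan form, but we have
not determined which coefficient functions pass it. Schemes which are not of the
form (\ref{scheme}), and the limits to (P2)--(P6), also remain to be treated.

\end{document}
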